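\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Remark}[thm]{Remark}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{\Punkt}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sub}{\subseteq}
\newcommand{\ii}{{\mathrm i}}
\DeclareMathOperator{\Supp}{supp}

\begin{document}
\begin{center}
{\Large\bf A short proof of the continuity criterion\\[2mm]
for convolution of test functions}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Birth and Gl\"ockner determined when convolution of vector-valued test functions,
$C^r_c(G,E_1)\times C^s_c(G,E_2)\to C^t_c(G,F)$, is jointly continuous on a Lie group
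or locally compact group~$G$. We give a short, self-contained proof of their theorem in
its full generality. Two of their three necessary conditions are read off from one
inequality for translates of a bump function. The third follows from the degree of a
polynomial.
\end{abstract}
{\footnotesize {\em Classification}: 22E30, 46F05 (Primary); 22D15, 43A15, 46A03, 46E25.}\\[6mm]
\noindent
{\bf Introduction and statement of results}\\[2.5mm]
Hirai, Shimomura, Tatsuuma and Hirai proved that convolution on $C^\infty_c(\R^n)$ is
jointly continuous \cite[Proposition~2.3]{Hir}. Gl\"ockner recovered this from a criterion
for bilinear maps on direct sums~\cite{Glo}. With that criterion, Birth and
Gl\"ockner~\cite{BG} settled the question for Lie groups, vector-valued functions and all
orders of differentiability. The purpose of this note is to simplify the proof of their
main theorem.

Fix locally convex spaces $E_1,E_2,F$, a non-zero continuous bilinear map
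$b\colon E_1\times E_2\to F$, and orders $r,s,t\in\N_0\cup\{\infty\}$ such that $t\leq r+s$.
The group $G$ is a Lie group, except that any locally compact group is allowed when
$r=s=t=0$. Integrals over $G$ refer to a left Haar measure~$\lambda$. As in~\cite{BG},
one of the following is assumed:
\begin{itemize}
\item[(i)] all compact subsets of $F$ have relatively compact convex hulls;
\item[(ii)] $G$ is metrizable, and all metrizable compact subsets of $F$ have relatively
compact convex hulls;
\item[(iii)] $G$ is metrizable and $F$ is sequentially complete.
\end{itemize}
This assumption serves only to make the integrals exist in
\[
\beta\colon C^r_c(G,E_1)\times C^s_c(G,E_2)\to C^t_c(G,F),\qquad
\beta(\gamma,\eta):=\gamma*\eta,
\]
\begin{equation}\label{conv}
(\gamma*\eta)(x):=\int_G b(\gamma(y),\eta(y^{-1}x))\,dy .
\end{equation}

\noindent
{\bf Definition} (\cite{BG}). The map $b$ \emph{admits product estimates} if, whenever
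continuous seminorms $p_{i,j}$ on $F$ are given for $i,j\in\N$, one can find continuous
seminorms $p_i$ on $E_1$ and $q_j$ on $E_2$ with
\[
p_{i,j}(b(u,v))\leq p_i(u)\,q_j(v)\qquad\mbox{for all $i,j\in\N$, $u\in E_1$, $v\in E_2$.}
\]

\noindent
{\bf Theorem A} (Birth and Gl\"ockner). \emph{Let $G$ be non-compact and non-discrete.
Then continuity of $\beta$ is equivalent to the conjunction of these conditions:}
\begin{itemize}
\item[(a)] \emph{$G$ is $\sigma$-compact;}
\item[(b)] \emph{$t<\infty$ or $r=s=\infty$;}
\item[(c)] \emph{$b$ admits product estimates.}
\end{itemize}

We know of no earlier proof in this generality other than the one in~\cite{BG}. Most of
its work goes into the necessity of the three conditions, and this is where our argument
differs.

For (a), the authors of \cite{BG} use transfinite recursion to construct uncountable sets
$A,B\sub G$ such that the sets $xUy$ ($x\in A$, $y\in B$) are disjoint and locally finite,
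for an open subgroup~$U$. They then pass to convolution of measures and apply a lemma of
Bisgaard~\cite{Bis}. For (c), they construct a locally finite double sequence of products.
We need neither family. Both conditions follow from the inequality in Lemma~\ref{test},
which for (a) is applied to a weight given by a direct formula (Lemma~\ref{weight}).
For (b), an asymptotic analysis of rescaled functions in a chart
\cite[Lemma~5.1]{BG} is replaced by an exact computation with an oscillating function.

Several ideas are borrowed. Chains of $\omega_1$ open subgroups and tests with translated
bump functions already occur in \cite[Sections~4 and~6]{BG}. Lemma~\ref{weight} is a version
for groups of Bisgaard's lemma, and its proof uses the classical device, familiar from
Sierpi\'nski and Ulam~\cite{Ula}, of enumerating each countable stage of an
$\omega_1$-chain. Oscillating functions are a standard means of refuting seminorm
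estimates; see, e.g., \cite[Proposition~6]{Lar}. Our proof of sufficiency keeps the idea of
\cite{Glo} and \cite{BG}, which is to decompose both factors and let the piece with the
larger index bear the derivatives. We write down the resulting seminorms, so that direct
sums and the criterion from~\cite{Glo} are not required. No result of these papers is
assumed below.\\[3mm]
{\bf Structure of the article.}
Sections~\ref{secprel} and~\ref{secloc} collect standard facts, whose proofs are included
in Appendix~\ref{app}. The necessity of (a) is shown in Section~\ref{seca}, and that of (b)
in Section~\ref{secb}. Section~\ref{secc} treats (c) and the converse implication.

\section{Preliminaries and notation}\label{secprel}

{\bf Conventions.} Locally convex spaces are real and Hausdorff, Lie groups are
finite-dimensional, and $\N=\{1,2,\ldots\}$. The identity element of $G$ is~$e$.
Vector-valued integrals are weak integrals.

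\begin{la}\label{int}
Every continuous map $f\colon G\to F$ supported in a compact set $K$ has an integral in $F$.
For each continuous seminorm $P$ on $F$,
\begin{equation}\label{intest}
P\Big(\int_G f(y)\,dy\Big)\leq\lambda(K)\sup_{y\in K}P(f(y)).
\end{equation}
\end{la}

\noindent
{\bf Function spaces.} Let $E$ be a locally convex space and $K\sub G$ be compact.
The space $C^r_K(G,E)$ consists of the $C^r$-maps supported in $K$. It carries the usual
topology of locally uniform convergence of all partial derivatives of order $\leq r$ in
charts (uniform convergence, if $r=0$). The union $C^r_c(G,E)$ of these spaces is their
locally convex direct limit. We omit $E$ if $E=\R$.

For a Lie group $G$, fix bases $X_1,\ldots,X_d$ of the left invariant and
$Y_1,\ldots,Y_d$ of the right invariant vector fields. A \emph{word} of length
$|W|=n\geq 0$ is an operator $W=X_{i_1}\cdots X_{i_n}$. For $m\in\N_0$ and a continuous
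seminorm $p$ on $E$, put
\[
\|f\|_{m,p}:=\max_{|W|\leq m}\,\sup_{x\in G}\,p(Wf(x))\qquad(f\in C^m_c(G,E)).
\]
Define $\|f\|'_{m,p}$ in the same way with the $Y_i$ in place of the $X_i$. For scalar
functions we write $\|f\|_m$. If $G$ is not a Lie group, only $m=0$ and the empty word occur.

\begin{la}\label{frames}
The seminorms $\|\cdot\|_{m,p}$ with finite $m\leq r$ define the topology of $C^r_K(G,E)$.
On $C^m_K(G,E)$, each of $\|\cdot\|_{m,p}$ and $\|\cdot\|'_{m,p}$ is bounded by a multiple of
the other, with a factor depending only on $K$ and~$m$.
\end{la}

\noindent
{\bf Continuous seminorms.} By the definition of the direct limit, a seminorm on
$C^r_c(G,E)$ is continuous if and only if, on each $C^r_K(G,E)$, it is bounded by some
$\|\cdot\|_{m,p}$ with finite $m\leq r$. (Constant factors can be absorbed into~$p$.)
Since $\|\phi u\|_{m,p}=\|\phi\|_m\,p(u)$, the function $\phi u\in C^r_c(G,E)$ depends
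separately continuously on $\phi\in C^r_c(G)$ and $u\in E$. Being bilinear, $\beta$ is
continuous if and only if for each continuous seminorm $Q$ on $C^t_c(G,F)$ there are
continuous seminorms $A$ on $C^r_c(G,E_1)$ and $B$ on $C^s_c(G,E_2)$ such that
\begin{equation}\label{QAB}
Q(\gamma*\eta)\leq A(\gamma)B(\eta)\qquad\mbox{for all $\gamma,\eta$.}
\end{equation}

\section{Local facts concerning convolution}\label{secloc}

Left invariance of $\lambda$ turns (\ref{conv}) into
\begin{equation}\label{conv2}
(\gamma*\eta)(x)=\int_G b(\gamma(xy),\eta(y^{-1}))\,dy .
\end{equation}
The two formulas lead to the following classical estimate
(cf.\ \cite[Section~2]{BG}). It shows in particular that $\beta$ is well defined.

\begin{la}\label{local}
Let $K,L\sub G$ be compact and $k,\ell\in\N_0$, where $k=\ell=0$ unless $G$ is a Lie group.
If $\gamma\in C^k_K(G,E_1)$ and $\eta\in C^\ell_L(G,E_2)$, then
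$\gamma*\eta\in C^{k+\ell}_{KL}(G,F)$, and
\begin{equation}\label{der}
X_i(\gamma*\eta)=\gamma*X_i\eta\;\mbox{ if $\ell\geq1$},\qquad
Y_i(\gamma*\eta)=(Y_i\gamma)*\eta\;\mbox{ if $k\geq1$}.
\end{equation}
Moreover, there is $C=C(K,L,k,\ell)>0$ such that
\begin{equation}\label{locest}
\|\gamma*\eta\|_{k+\ell,P}\leq C\,\|\gamma\|_{k,p}\,\|\eta\|_{\ell,q}
\end{equation}
for all such $\gamma,\eta$ and all continuous seminorms $P,p,q$ which satisfy
$P(b(u,v))\leq p(u)q(v)$ on $E_1\times E_2$.
\end{la}

\begin{rem}\label{opp}
The image $\rho$ of $\lambda$ under inversion is a left Haar measure on the opposite group
$G^{\rm op}$. By (\ref{conv2}),
$(\gamma*\eta)(x)=\int_G b(\gamma(xz^{-1}),\eta(z))\,d\rho(z)$. This is the convolution of
$\eta$ with $\gamma$ on $G^{\rm op}$ for the bilinear map $(v,u)\mapsto b(u,v)$. Passing to
$G^{\rm op}$ therefore interchanges $r$ and $s$ without affecting continuity.
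\end{rem}

\section{Convolution on non-{\boldmath$\sigma$}-compact groups}\label{seca}

This section shows that (a) is necessary. Its first lemma will also yield~(c).

\begin{la}\label{test}
Assume that $\beta$ is continuous. Let $w\colon G\to\N$ be bounded on compact sets, and
$(P_n)_{n\in\N}$ be continuous seminorms on $F$. Then there are continuous seminorms $A_x$
on $E_1$ and $B_y$ on $E_2$, for $x,y\in G$, such that
\begin{equation}\label{key}
P_{w(xy)}(b(u,v))\leq A_x(u)\,B_y(v)\qquad(x,y\in G,\ u\in E_1,\ v\in E_2).
\end{equation}
\end{la}
\begin{proof}
The seminorm $Q(f):=\sup_{z\in G}P_{w(z)}(f(z))$ on $C^t_c(G,F)$ is continuous, since only
finitely many $P_n$ are involved on each compact set. Take $A,B$ as in (\ref{QAB}).
Choose $\phi\in C^0_c(G)$, smooth if $G$ is a Lie group, with
$\int_G\phi(z)\phi(z^{-1})\,dz=1$; a multiple of any $\phi\geq 0$ with $\phi(e)>0$ will do.
Put $\phi_x(z):=\phi(x^{-1}z)$ and $\phi^y(z):=\phi(zy^{-1})$. Then
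\[
\big((\phi_xu)*(\phi^yv)\big)(xy)=\Big(\int_G\phi(x^{-1}z)\phi(z^{-1}x)\,dz\Big)\,b(u,v)=b(u,v).
\]
Hence (\ref{key}) holds with $A_x(u):=A(\phi_xu)$ and $B_y(v):=B(\phi^yv)$.
\end{proof}

\begin{la}\label{weight}
If $G$ is not $\sigma$-compact, there is a locally constant function $w\colon G\to\N$ such
that no functions $a,c\colon G\to[0,\infty[$ satisfy $w(xy)\leq a(x)c(y)$ for all $x,y\in G$.
\end{la}
\begin{proof}
Let $U$ be the subgroup generated by a compact identity neighbourhood. Its cosets $Ux$ are
open, $\sigma$-compact and pairwise disjoint, so a union of cosets is $\sigma$-compact
exactly if their number is countable. We can thus pick elements $g_\alpha$ in distinct
cosets, for $\alpha$ below the first uncountable ordinal $\omega_1$. The subgroups
\[
H_\alpha:=\langle\,U\cup\{g_\xi\colon\xi\leq\alpha\}\,\rangle
\]
increase with $\alpha$ and are $\sigma$-compact, while their union $H$ is not. Choose
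injections $\iota_\alpha\colon\{Ux\colon x\in H_\alpha\}\to\N$. For $x\in H$, let $\alpha(x)$
be the least $\alpha$ with $x\in H_\alpha$, and set
\[
w(x):=\iota_{\alpha(x)}(Ux).
\]
Set $w:=1$ outside $H$. Then $w$ is constant on each coset, hence locally constant.

Suppose that $w(xy)\leq a(x)c(y)$ for all $x,y$. As there are uncountably many $g_\alpha$,
the function $a$ is bounded on a countably infinite set $S$ of them. Being countable, $S$
lies in some $H_\delta$. Pick $y\in H\setminus H_\delta$. For $x\in S$ and
$\alpha\geq\delta$, we have $xy\in H_\alpha$ if and only if $y\in H_\alpha$. Hence
$\alpha(xy)=\alpha(y)$, and so
\[
w(xy)=\iota_{\alpha(y)}(Uxy)\qquad(x\in S).
\]
The cosets $Uxy$ with $x\in S$ are distinct, so these are infinitely many distinct positive
integers. But all of them are at most $c(y)\sup_{x\in S}a(x)$, a contradiction.
\end{proof}

\begin{prop}\label{neca}
If $\beta$ is continuous, then $G$ is $\sigma$-compact.
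\end{prop}
\begin{proof}
Otherwise, take $w$ from Lemma~\ref{weight}. Since $b\neq0$, there are $u,v$ and a continuous
seminorm $P$ on $F$ with $P(b(u,v))=1$. For $P_n:=nP$, inequality (\ref{key}) reads
$w(xy)\leq A_x(u)B_y(v)$, contrary to the choice of~$w$.
\end{proof}

\section{Convolution with one factor of finite order}\label{secb}

By Proposition~\ref{neca}, we may assume from now on that $G$ is $\sigma$-compact.
Fix compact sets $M_1\sub M_2\sub\cdots$ whose interiors cover $G$. Since $G$ is not compact,
we can also fix points $x_n\in G\setminus M_n$. Each compact set then contains $x_n$ for only
finitely many~$n$.

\begin{prop}\label{necb}
If $\beta$ is continuous and $t=\infty$, then $r=s=\infty$.
\end{prop}
\begin{proof}
By Remark~\ref{opp}, it is enough to rule out the case $r<\infty$, $s=\infty$.
Here $G$ is a non-discrete Lie group, so $d\geq1$. Write $X:=X_1$, and choose $u,v,P$ with
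$P(b(u,v))=1$ as before. The seminorm
\[
Q(f):=\sum_{n\in\N}P\big((X^nf)(x_n)\big)
\]
is continuous on $C^\infty_c(G,F)$, because the sum is finite on each $C^\infty_K(G,F)$.
Apply (\ref{QAB}) to $\gamma=\phi u$ and $\eta=\psi v$, and use (\ref{der}). This gives
continuous seminorms $A'$ on $C^r_c(G)$ and $B'$ on $C^\infty_c(G)$ such that
\begin{equation}\label{scal}
|(\phi*X^n\psi)(x_n)|\leq A'(\phi)B'(\psi)\qquad\mbox{for all $n,\phi,\psi$.}
\end{equation}
The inequality persists for complex-valued $\phi,\psi$ if we put
$A'(\phi):=A'({\rm Re}\,\phi)+A'({\rm Im}\,\phi)$, and likewise for $B'$.

Choose a real function $\chi\in C^\infty_c(G)$ with $\chi(e)\neq0$ and $(X\chi)(e)\neq0$.
On functions supported in $\Supp(\chi)$, the seminorm $B'$ is bounded by a multiple of some
$\|\cdot\|_m$. Now fix an even integer $n>r+m$. Put $\tilde\chi(y):=\chi(y^{-1}x_n)$ and, for
real $\tau\geq1$,
\[
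\phi_\tau:=\tilde\chi\exp(-\ii\tau\tilde\chi),\qquad
\psi_\tau:=\chi\exp(\ii\tau\chi).
\]
The supports do not depend on $\tau$, and each differentiation produces at most one
factor~$\tau$. Hence $A'(\phi_\tau)B'(\psi_\tau)=O(\tau^{r+m})$ as $\tau\to\infty$.

On the other hand, the product rule gives
$X^n\psi_\tau=\exp(\ii\tau\chi)\,(X+\ii\tau g)^n\chi$, where $g:=X\chi$ acts by
multiplication. The exponentials cancel in (\ref{conv2}), leaving
\[
(\phi_\tau*X^n\psi_\tau)(x_n)=\int_G\big(\chi\cdot(X+\ii\tau g)^n\chi\big)(y^{-1})\,dy .
\]
This is a polynomial in $\tau$ in which $\tau^n$ has the coefficient
$\ii^n\int_G(\chi^2g^n)(y^{-1})\,dy$. The last integrand is non-negative, as $n$ is even, and
it is positive at $e$. So the polynomial has degree $n>r+m$, which contradicts (\ref{scal}).
\end{proof}

\section{Convolution on {\boldmath$\sigma$}-compact groups}\label{secc}

Two steps remain in the proof of Theorem~A.\\[2.5mm]
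\emph{Necessity of} (c). Let $\beta$ be continuous and $p_{i,j}$ be continuous seminorms
on~$F$. Apply Lemma~\ref{test} with
\[
P_n:=\sum_{i,j\leq n}p_{i,j},\qquad w(x):=\min\{n\colon x\in M_n\}.
\]
The $P_n$ increase with $n$, and $w(x_n)>n$. Taking $(x,y)=(x_i,e)$ and $(x,y)=(e,x_j)$ in
(\ref{key}), we obtain
\[
p_{i,j}(b(u,v))\leq
\begin{cases}
A_{x_i}(u)\,B_e(v)&\mbox{if $j\leq i$,}\\
A_e(u)\,B_{x_j}(v)&\mbox{if $i\leq j$.}
\end{cases}
\]
Thus $p_i:=A_e+A_{x_i}$ and $q_j:=B_e+B_{x_j}$ provide product estimates.\Punkt

\noindent
\emph{Sufficiency of} (a), (b) \emph{and} (c). By (a), there is a partition of unity
$(h_i)_{i\in\N}$ on $G$, smooth if $G$ is a Lie group, whose supports $K_i$ are compact and
form a locally finite family. Let $Q$ be a continuous seminorm on $C^t_c(G,F)$. For all
$i,j$, choose a finite $m_{i,j}\leq t$ and a continuous seminorm $P_{i,j}$ on $F$ with
\[
Q\leq\|\cdot\|_{m_{i,j},P_{i,j}}\quad\mbox{on }\,C^t_{K_iK_j}(G,F).
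\]
By (b), there are finite orders $k_i\leq r$ and $\ell_j\leq s$ such that
$m_{i,j}\leq k_i+\ell_j$ for all $i,j$. Indeed, if $t<\infty$, take $k_i:=\min\{r,t\}$ and
$\ell_j:=t-\min\{r,t\}$. If $r=s=\infty$, take $k_n:=\ell_n:=\max_{i,j\leq n}m_{i,j}$.

Let $C_{i,j}:=C(K_i,K_j,k_i,\ell_j)$ be the constants from Lemma~\ref{local}.
By (c), there are continuous seminorms $p_i$ and $q_j$ with
$C_{i,j}P_{i,j}(b(u,v))\leq p_i(u)q_j(v)$. Using (\ref{locest}) with $P=P_{i,j}$,
$p=p_i/C_{i,j}$ and $q=q_j$, we get
\[
Q(\gamma*\eta)\leq\sum_{i,j}Q\big((h_i\gamma)*(h_j\eta)\big)
\leq\Big(\sum_i\|h_i\gamma\|_{k_i,p_i}\Big)\Big(\sum_j\|h_j\eta\|_{\ell_j,q_j}\Big).
\]
The two factors on the right are continuous seminorms in $\gamma$ and $\eta$, respectively:
on functions supported in a given compact set only finitely many terms are non-zero, and
each term is continuous by the product rule. This is (\ref{QAB}), and Theorem~A is
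proved.\Punkt

\begin{rem}
Non-discreteness was used only in Proposition~\ref{necb}. If $G$ is discrete, we may take
$r=s=t=0$, and all integrals are finite sums. For infinite discrete $G$ and arbitrary $F$, the
same proof therefore shows that continuity of $\beta$ is equivalent to (a) and (c). This is
\cite[Proposition~6.1]{BG}.
\end{rem}

\appendix
\section{Proofs for Sections~\ref{secprel} and~\ref{secloc}}\label{app}

{\bf Proof of Lemma~\ref{int}.}
By \cite[Theorem~3.27]{Rud}, a continuous map from a compact Hausdorff space to $F$ has a weak
integral with respect to every finite Borel measure, provided that the closed convex hull of
its image is compact. This covers (i). It also covers (ii), since the continuous Hausdorff
image $f(K)$ of a compact metrizable space is metrizable. In case (iii), take Riemann sums for
a sequence of finite Borel partitions of $K$ whose mesh tends to~$0$. They form a Cauchy
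sequence by uniform continuity, and its limit is the integral. Inequality (\ref{intest})
follows from the Hahn--Banach theorem.\Punkt

\noindent
{\bf Proof of Lemma~\ref{frames}.}
The $X_i$, the $Y_i$ and the coordinate fields of a chart each form a basis of the tangent
space wherever they are defined. Hence the fields of one family are linear combinations of
those of another, with smooth scalar coefficients. By the product rule, the same holds for
products of at most $m$ fields. The coefficients are bounded on compact sets and do not depend
on $E$ or $p$. Since $K$ is covered by finitely many compact subsets of chart domains, both
assertions follow.\Punkt

\noindent
{\bf Proof of Lemma~\ref{local}.}
The integrand $\Phi(x,y)$ of (\ref{conv}) is jointly continuous and vanishes unless $y\in K$
and $x\in KL$. As $K$ is compact, $\Phi(x,\cdot)\to\Phi(x_0,\cdot)$ uniformly when $x\to x_0$.
So (\ref{intest}) shows that $\gamma*\eta\in C^0_{KL}(G,F)$, and that
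\begin{equation}\label{zero}
\|\gamma*\eta\|_{0,P}\leq\lambda(K)\,\|\gamma\|_{0,p}\,\|\eta\|_{0,q}.
\end{equation}
This settles the case $k=\ell=0$.

If $\ell\geq1$, then the partial derivatives of $\Phi$ with respect to $x$ in a chart are
jointly continuous. The difference quotients are averages of these derivatives over segments,
so they converge uniformly in $y\in K$. By (\ref{intest}), $\gamma*\eta$ is $C^1$ and may be
differentiated under the integral sign. Since $X_i$ commutes with left translations, the first
formula in (\ref{der}) results. For $k\geq1$, the second follows in the same way from
(\ref{conv2}), where $y$ ranges over $L^{-1}$, because $Y_i$ commutes with right translations.

If $f$ is $C^1$ and all $X_if$ (or all $Y_if$) are $C^m$, then its partial derivatives are
$C^m$, and so $f$ is $C^{m+1}$. Thus (\ref{der}) and induction on $k+\ell$ show that
$\gamma*\eta$ is $C^{k+\ell}$.

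Finally, a word of length $\leq k+\ell$ can be written as $VW$ with $|V|\leq k$ and
$|W|\leq\ell$. Let $C_1$ and $C_2$ be the factors from Lemma~\ref{frames} for order $k$ and the
sets $KL$ and $K$. By (\ref{der}) and (\ref{zero}),
\begin{align*}
\|\gamma*\eta\|_{k+\ell,P}&\leq\max_{|W|\leq\ell}\|\gamma*W\eta\|_{k,P}
\leq C_1\max_{|W|\leq\ell}\|\gamma*W\eta\|'_{k,P}\\
&\leq C_1\lambda(K)\,\|\gamma\|'_{k,p}\,\|\eta\|_{\ell,q}
\leq C_1C_2\lambda(K)\,\|\gamma\|_{k,p}\,\|\eta\|_{\ell,q},
\end{align*}
which gives (\ref{locest}).\Punkt

\end{document}
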